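\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\lk}{lk}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\title{Linking numbers and spanning surfaces for polygons in four-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
How many triangles are needed to span a closed polygon with $n$ edges by an embedded, locally flat, oriented surface? Hass and Lagarias showed that the answer has order $n^2$ in $\R^3$ and order $n$ in $\R^d$ for $d\ge5$. In $\R^4$ they obtained a quadratic upper bound and left the problem unresolved. We show that quadratic growth does not persist in dimension four: $O(n^{3/2+\eps})$ triangles always suffice. We do not determine the exact order.

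The proof rests on a theorem about the half-space. A link in $\R^3$ with $n$ edges and writhe $w$ bounds a surface in $\R^3\times[0,\infty)$ with $O(|w|+n^{3/2+\eps})$ triangles. As a consequence, the slice genus of a knot with $n$ edges is $|w|/2+O(n^{3/2+\eps})$. In $\R^4$ the writhe can be cancelled by sending two arcs of the polygon in opposite directions. Our tools are linking counts for flat triangles, separation of layers, and polynomial partitioning.
\end{abstract}

\section{Introduction}\label{sec:intro}

A closed plane polygon with $n$ edges bounds a disc made of $n-2$ triangles. Hass and Lagarias \cite{HL} studied the corresponding bound in $\R^d$ and found its order of growth in every dimension except four. The order is quadratic in $\R^3$ and linear from $\R^5$ on. Does the quadratic growth persist in $\R^4$? We prove that it does not. The main point is that a single linking number is responsible for the quadratic term, and that in $\R^4$ this number can be made small.

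\subsection{Spanning surfaces and the writhe}

A \emph{polygon} is an oriented simple closed polygonal curve. A \emph{spanning surface} for a polygon $P\subset\R^d$ is an embedded, oriented, locally flat surface, triangulated by flat triangles, whose boundary is $P$ or a subdivision of $P$. Let $t_d(n)$ be the least integer such that every polygon with $n$ edges in $\R^d$ has a spanning surface with at most $t_d(n)$ triangles. Always $t_d(n)\ge n-2$. The results of \cite{HL} are
\begin{equation}\label{eq:HL}
 cn^2\le t_3(n)\le7n^2,\qquad t_4(n)\le21n^2,\qquad t_d(n)\le n\quad(d\ge5),
\end{equation}
with $c>0$ absolute.

Local flatness is the whole difficulty in $\R^4$. It means that the link of each interior vertex is unknotted. The cone on $P$ from a generic point is an embedded disc with $n$ triangles, but the link of its apex is a projection of $P$, which may be any knot with $n$ edges. Hass and Lagarias also construct an immersed disc with $3n$ triangles. They show that removing its double points by cut and paste requires quadratically many triangles for some polygons. To our knowledge, \eqref{eq:HL} has remained the best upper bound for $t_4(n)$.

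A \emph{link} $X\subset\R^3$ is a finite, possibly empty, union of disjoint polygons. We write $|X|$ for its number of edges. For a generic direction $e$ and small $\delta>0$, its \emph{writhe} is
\[
 w_e(X)=\lk(X,X+\delta e).
\]
This is the sum of the signs of the crossings in the projection along $e$. Changing $e$ changes it by $O(|X|)$; see \eqref{eq:direction}. We therefore write $w(X)$ when the direction does not matter. The \emph{slice genus} $g_4(K)$ of a polygon $K\subset\R^3$ is the least genus of a locally flat oriented PL surface bounded by $K$ in $\R^3\times[0,\infty)$. It equals the smooth slice genus. Constants in $O(\cdot)$ are absolute, and those in $O_\eps(\cdot)$ depend on $\eps$.

\subsection{Results}

\begin{thm}[Polygons in four-space]\label{th:main}
For every $\eps>0$,
\[
 t_4(n)=O_\eps(n^{3/2+\eps}).
\]
In particular, $t_4(n)/t_3(n)\to0$.
\end{thm}

We deduce this from a bound for surfaces which stay on one side of a hyperplane.

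\begin{thm}[Links in the boundary of a half-space]\label{th:half}
Let $X\subset\R^3$ be a link with $n$ edges and let $\eps>0$. Then $X\times\{0\}$ bounds an embedded, oriented, locally flat surface in $\R^3\times[0,\infty)$ with
\[
 O(|w(X)|)+O_\eps(n^{3/2+\eps})
\]
triangles. Near its boundary the surface is a product.
\end{thm}

The writhe can have order $n^2$. The next statement shows that its contribution cannot be removed from Theorem~\ref{th:half}.

\begin{cor}[Slice genus]\label{cor:slice}
For every polygon $K\subset\R^3$ with $n$ edges and every $\eps>0$,
\[
 2g_4(K)=|w(K)|+O_\eps(n^{3/2+\eps}).
\]
\end{cor}

This is a counterpart, for arbitrary polygons, of the theorems relating concordance invariants of long orbits of a flow to its helicity \cite{GG,Baa11}. To pass from Theorem~\ref{th:half} to Theorem~\ref{th:main}, we divide the polygon into two arcs whose closures have almost the same writhe. One arc is sent up and the other down. The two writhes then cancel along a single auxiliary cylinder.

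The linking count of Lemma~\ref{lem:linking} follows Musin's work on simplicial maps with prescribed Hopf invariant \cite{Mus}. There a fibre is moved along disjoint segments of the target, giving disjoint cycles of different colors \cite[Lemma~2.2]{Mus}. Their linking number is bounded by counting pairs of flat triangles in a four-polytope, while a linking number $d$ is realized with $O(\sqrt{|d|})$ cells \cite[Theorem~3.3]{Mus}. We take this count of pairs as the cost of a singular surface. Two other steps resemble these constructions: we store the writhe in links with $O(\sqrt{|w|})$ edges, and we separate the two arcs along opposite rays. Our removal of cone points is a quantitative form of the one in \cite[Lemma~4.2]{Mus}.

Two further ideas are borrowed. Cutting and regluing rectangular arrays of crossings is Baader's scissor equivalence for torus links \cite{Baa12}. Guth's polynomial partition \cite{Guth} was applied to the over--under relation among lines by Aronov and Sharir \cite{AS}, and the exponent $3/2$ has the same origin here as in their work.

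We do not know whether $t_4(n)$ is superlinear. Thus the order of growth is now confined between $n$ and $n^{3/2+o(1)}$, but it is not determined.

Section~\ref{sec:cost} defines the cost of a cobordism and lists the moves of linear cost. Section~\ref{sec:tangles} treats tangles and arrays of crossings. In Section~\ref{sec:reduction} we reduce every link to such arrays. Section~\ref{sec:surfaces} proves the three results.

\section{Cobordisms and their cost}\label{sec:cost}

The coordinates on $\R^3$ are $x,y,z$, and the fourth coordinate is $t$. The words \emph{vertical}, \emph{horizontal} and \emph{projection} refer to the $z$-axis and the $(x,y)$-plane.

\subsection{Pairs of triangles}

A \emph{singular surface} is a map from a compact oriented simplicial surface to $\R^4$ which is affine on each triangle. Its \emph{cost} is the number of ordered pairs of triangles, equal or not, whose images meet. If there are $s$ triangles, and $\deg v$ of them contain the vertex $v$, then
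\begin{equation}\label{eq:cost}
 s\le\mathrm{cost}\le s^2,\qquad \sum_v(\deg v)^2\le3\,\mathrm{cost}.
\end{equation}

A \emph{collar} over a link is its product with an interval, with each rectangle cut into four triangles by its diagonals. A \emph{cobordism} from $X$ to $Y$ is a singular surface consisting of the collars $X\times[0,1]$ and $Y\times[2,3]$ and a middle part in $\R^3\times[1,2]$. Its oriented boundary is $X\times\{0\}-Y\times\{3\}$. Let $d(X,Y)$ be the least cost of a cobordism. This function is symmetric and is at least $|X|+|Y|$. Identifying the last collar of one cobordism with the first collar of another, and rescaling $t$, gives the triangle inequality. Coning off the components gives
\begin{equation}\label{eq:quadratic}
 d(X,\varnothing)=O(|X|^2).
\end{equation}

\begin{lemma}[Linking count]\label{lem:linking}
For generic $e$, one has $|w_e(X)-w_e(Y)|\le d(X,Y)$.
\end{lemma}

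\begin{proof}
Let $F$ be a cobordism of least cost and put $F'=F+\delta e$. For small $\delta$ the collars of $F$ miss those of $F'$. Also, a triangle of $F$ can meet a triangle of $F'$ only if the corresponding two triangles of $F$ meet. Both properties persist when the interior vertices are moved slightly into general position. Two flat triangles then meet in at most one point. By the linking--intersection identity, the signed number of these points is $\pm(w_e(X)-w_e(Y))$.
\end{proof}

\begin{lemma}[Resolution]\label{lem:resolution}
The link $X\times\{0\}$ bounds an embedded, oriented, locally flat surface in $\R^3\times[0,\infty)$ which has $O(d(X,\varnothing))$ triangles and is a product near its boundary.
\end{lemma}

\begin{proof}
Take a cobordism to $\varnothing$ of least cost $c$, and attach a second collar in front of it. Keep this collar fixed and perturb all other vertices generically. The two collars remain embedded. Every other triangle has three free vertices. Hence the only self-intersections are transverse double points in the interiors of triangles, and there are at most $c$ of them.

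At a double point, choose affine coordinates in which the sheets are $\R^2\times0$ and $0\times\R^2$. Replace two small squares by a fixed locally flat PL annulus bounded by the oriented Hopf link. A triangle with $h$ square holes can be triangulated with $O(h+1)$ triangles. This step therefore adds $O(c)$ triangles.

It remains to treat the original interior vertices. Let $v$ have degree $k$, and choose a ray from $v$ which initially misses the surface. Take a small four-simplex $C$ containing $v$ in its interior, with a facet $G$ so narrow around this ray that $G$ misses the surface. The surface meets $C$ in the cone on a polygon $J\subset\partial C\setminus G$ with at most $5k$ edges.

Replace this cone by the cone on $J$ from an interior point $p$ of $G$. Truncate the new cone by a hyperplane $\Pi$ parallel and close to $G$. The section $J'$ is a polygon in $\Pi$. By \eqref{eq:HL}, it bounds an embedded oriented surface $\Sigma\subset\Pi$ with $O(k^2)$ triangles. As $\Pi$ approaches $G$, we may shrink $J'$ and $\Sigma$ homothetically towards $p$, so we may assume that $\Sigma$ lies inside $C$. Attach $\Sigma$ to the truncated cone.

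The result is locally flat in $C$. At a vertex of $J$ the link is a quadrilateral. Its four directions are either independent or contained in a three-space, so it is unknotted. At a point of $J'$ the link consists of an arc in the equatorial sphere and two segments joining its ends to a point off the equator. This is also unknotted. The interior of $\Sigma$ lies in a hyperplane. By \eqref{eq:cost}, all these replacements together add $O(c)$ triangles.
\end{proof}

\subsection{Moves of linear cost}

Write $X\approx Y$ if $d(X,Y)=O(|X|+|Y|)$. We only chain a bounded number of such relations, between links of comparable size, unless the costs are added explicitly.

A \emph{slide} is a family of links $X_s$, $0\le s\le1$, in which the vertices move linearly and every edge stays parallel to itself. Isolated edges may shrink to points at $s=0$ or $s=1$. For example, we may translate part of a link along an axis and insert connecting edges parallel to that axis, provided that no collision occurs.

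A \emph{band move} uses a planar polygon with a bounded number of sides. This polygon meets the link exactly in two of its sides, which are edges of the link with compatible orientations. The move replaces these edges by the rest of its boundary. A link is \emph{flat} if its edges are horizontal or vertical and its projection is injective after the vertical edges are collapsed.

\begin{lemma}[Linear moves]\label{lem:moves}
We have $X\approx Y$ in each of the following cases:
\begin{enumerate}
\item $Y$ is a subdivision or a sufficiently small perturbation of $X$;
\item $Y$ is obtained from $X$ by a slide;
\item $Y$ is obtained by successive band moves along distinct edges of $X$;
\item $Y$ is the image of $X$ under an orientation-preserving affine map.
\end{enumerate}
Moreover, $X\approx\varnothing$ in the following cases:
\begin{enumerate}
\setcounter{enumi}{4}
\item $X$ is flat;
\item $X$ is the union of a link in $\{z>0\}$ and its mirror image in the plane $z=0$, taken with reversed orientation.
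\end{enumerate}
\end{lemma}

\begin{proof}
A planar polygon with $k$ vertices has a triangulation with $O(k)$ triangles, bounded degrees, and no new boundary vertices. To see this, put a thin ring of quadrilaterals along the boundary and triangulate the inner polygon by diagonals. Cut off all corners of these triangles at a fixed small distance from the vertices. The corners at one vertex form at most four convex sectors, which we triangulate in zigzag. All remaining pieces have boundedly many sides.

It therefore suffices to find an embedded middle part made of planar polygons, with $O(|X|+|Y|)$ sides in total and boundedly many polygons at each vertex.

In (1) use the product $X\times[1,2]$ or a small perturbation of it. In (2) every edge sweeps a trapezoid or a triangle. In (3) place the bands at successive values of $t$, with product strips over the edges for as long as they are present.

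For (4), write the map as a product of boundedly many maps $p\mapsto p+\lambda(p)u$, where $\lambda$ is affine and its linear part takes a value greater than $-1$ on $u$. Let $M>\max_X|\lambda|$. Move $X$ parallel to the $t$-axis into the hyperplane $t+\lambda(p)=M$, and then parallel to $(u,1)$ into the hyperplane $t=2M$. The two families of strips are embedded and lie on opposite sides of the first hyperplane. They end at a translate of the image of $X$.

In (5), slide the link into a horizontal plane. Cap its components by plane discs at successive values of $t$, starting with the innermost ones. In (6), join each point $(x,y,z,0)$ of the upper link to its mirror image through $(x,y,z,z)$ and $(x,y,-z,z)$. These paths are disjoint, and they sweep three planar quadrilaterals over each edge.
\end{proof}

Applying Lemma~\ref{lem:linking} to a rotation of $X$ gives
\begin{equation}\label{eq:direction}
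 |w_e(X)-w_{e'}(X)|=O(|X|).
\end{equation}

A \emph{split union} $X_1\sqcup\cdots\sqcup X_k$ is a union of translated and positively scaled copies of the $X_i$ lying in disjoint open convex sets. Writhe is additive under this operation.

\begin{lemma}[Split unions]\label{lem:split}
Any two split unions of the same links are related by $\approx$. Given links $Y_i$, some split union of them satisfies
\[
 d\Bigl(\bigsqcup X_i,\bigsqcup Y_i\Bigr)\le\sum d(X_i,Y_i)+O\Bigl(\sum|X_i|\Bigr).
\]
\end{lemma}

\begin{proof}
Shrink each link towards a generic point of its convex set. Move these points simultaneously along straight lines to generic new positions, and expand again. The moving points do not collide, so these are three slides. For the second assertion, first place the $X_i$ so far apart that the given cobordisms have disjoint convex hulls.
\end{proof}

\section{Tangles and blocks}\label{sec:tangles}

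\subsection{Cutting out a tangle}

Let $Q$ be a rectangle in the $(x,y)$-plane with sides parallel to the axes. A \emph{tangle} in $Q$ is a finite union $\tau\subset Q\times\R$ of disjoint oriented polygonal arcs and polygons, meeting $\partial Q\times\R$ exactly in the endpoints of the arcs. We require that the end edges be horizontal and perpendicular to the sides of $Q$. The endpoints must have distinct projections, none of them a corner of $Q$. We write $|\tau|$ for the number of edges.

A \emph{plain system} is a family of arcs whose projections are disjoint simple arcs. Each arc has at most twenty edges, all parallel to coordinate axes. A \emph{closure} $\widehat\tau$ is a link obtained by prolonging the end edges of $\tau$ and adding a plain system outside $Q\times\R$.

Closures exist. Open $\partial Q$ at a corner and repeatedly pair an entering and a leaving endpoint which are neighbours among those not yet paired. The intervals between paired points are disjoint or nested; we call this a \emph{nested pairing}. Drop the prolonged ends to a plane below $\tau$ and join them there by nested arcs around $Q$. This is a \emph{standard closure}. A slide of the tangle which preserves the order of its endpoints along each side extends to a slide of a standard closure.

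\begin{lemma}[Cutting]\label{lem:cut}
All closures of a tangle are related by $\approx$. Suppose that a link $X$ meets a box $Q\times I$ in a tangle $\tau$, misses its top and bottom, and passes straight through its sides. Then
\[
 X\approx\widehat\tau\sqcup X',
\]
where $X'$ is obtained from $X$ by replacing $\tau$ with a plain system in the box. This system can be placed in an arbitrarily thin collar of the sides.
\end{lemma}

\begin{proof}
Choose a thin collar of $\partial Q$ inside $Q$ over which $\tau$ has only its end edges. Slide the middle parts of these edges vertically to a common height inside $I$. They cross the middle curve of the collar. Take a nested pairing of the crossing points, and let $I_1,I_2,\ldots$ be its intervals in order of construction.

For the $i$th pair, use the band of half-width $r_i$ along $I_i$, where $r_1>r_2>\cdots$ are small. The strands inside $I_i$ have already been cut by wider bands. Thus the $i$th band meets the current link only along its own two strands. These band moves produce an outer link $X'$ and an inner link $X''$. The inner link lies in a convex set missing $X'$. Shrink it and carry it away along a generic ray. We obtain $X\approx X''\sqcup X'$.

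The link $X''$ is built from $\tau$ alone. If $X$ is a closure of $\tau$, then $X'$ is flat, so $X\approx X''$. This proves both assertions.
\end{proof}

Suppose that a line parallel to a side of $Q$ divides $\tau$ into two tangles $\tau_1,\tau_2$. Cutting both out of a closure leaves a flat link. Hence
\begin{equation}\label{eq:line}
 \widehat\tau\approx\widehat\tau_1\sqcup\widehat\tau_2.
\end{equation}

\subsection{Blocks and scissor moves}

A \emph{grid} is a tangle consisting of segments parallel to the $x$-axis in one horizontal plane and segments parallel to the $y$-axis in another, all running from side to side. It is \emph{coherent} if parallel segments have the same orientation. For $a,b\ge1$, the \emph{block} $B^\pm(a,b)$ is a fixed closure of the grid with $a$ segments in the positive $x$-direction and $b$ segments in the positive $y$-direction. The superscript is the common sign of its $ab$ crossings.

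A block has on the order of $a+b$ edges. Its \emph{signed area} is $\pm ab$. For a split union $U$ of blocks, let $A(U)$ be the sum of the signed areas. Projection in a nearly vertical direction gives
\begin{equation}\label{eq:area}
 w(U)=A(U)+O(|U|).
\end{equation}

After a rotation about the vertical axis and a slide, any coherent grid with both directions present becomes the grid of a block. Therefore \eqref{eq:line} and Lemma~\ref{lem:moves}(6) give
\begin{equation}\label{eq:scissors}
\begin{gathered}
 B^\pm(a+a',b)\approx B^\pm(a,b)\sqcup B^\pm(a',b),\\
 B^\pm(a,b+b')\approx B^\pm(a,b)\sqcup B^\pm(a,b'),\\
 B^+(a,b)\sqcup B^-(a,b)\approx\varnothing.
\end{gathered}
\end{equation}
Put $S_k^\pm=B^\pm(2^{\lceil k/2\rceil},2^{\lfloor k/2\rfloor})$. Its signed area is $\pm2^k$, and it has $O(2^{k/2})$ edges.

\begin{lemma}[Cancellation of blocks]\label{lem:blocks}
If $U$ is a nonempty split union of blocks with $A(U)=0$, then
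\[
 d(U,\varnothing)=O(|U|\log^2|U|).
\]
\end{lemma}

\begin{proof}
Put $m=|U|$. We apply \eqref{eq:scissors} in rounds, acting on disjoint groups of blocks in each round. By Lemma~\ref{lem:split}, the cost of a round is linear in the total size before and after it.

First split both sides of every block according to their binary digits. This takes $O(\log m)$ rounds and gives blocks $B^\pm(2^i,2^j)$ of total size $O(m\log m)$. Next cut a block in half across its longer side and join the halves the other way. In $O(\log m)$ rounds every block becomes some $S_k^\pm$. Finally, for $k=0,1,\ldots$, join pairs of copies of $S_k^\pm$ into copies of $S_{k+1}^\pm$. The last two steps do not increase the sum of the side lengths.

The positive blocks now form the binary expansion of the total positive area, and the negative blocks form that of the total negative area. These two areas are equal, so the blocks cancel in pairs.
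\end{proof}

Define
\[
 \rho(X)=\min\{d(X,U):U\text{ is a split union of blocks}\},
\]
where $U$ may be empty. For a tangle, let $\rho(\tau)$ be the minimum over its closures. We have $\rho(X)\le d(X,Y)+\rho(Y)$ and $\rho(X)=O(|X|^2)$. By Lemma~\ref{lem:split},
\[
 \rho(X\sqcup Y)\le\rho(X)+\rho(Y)+O(|X|+|Y|).
\]
If parallel lines divide $\tau$ into tangles $\tau_1,\ldots,\tau_k$, then \eqref{eq:line} and repeated halving give
\begin{equation}\label{eq:many}
 \rho(\tau)\le\sum_i\rho(\tau_i)+O\Bigl(\log(2k)\sum_i|\tau_i|\Bigr).
\end{equation}

\subsection{Two levels and layers}

Call a link \emph{two-level} if its edges are parallel to coordinate axes, its horizontal edges lie in two planes, and the projections of any two horizontal edges have at most one common point.

\begin{lemma}[Two-level links]\label{lem:two-level}
A two-level link $Z$ with $m>0$ edges satisfies $\rho(Z)=O(m^{3/2}\log m)$.
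\end{lemma}

\begin{proof}
\emph{Grids.} We first show that $\rho(\gamma)=O(|\gamma|)$ for a grid $\gamma$ with arbitrary orientations. Repeatedly choose two neighbouring parallel segments with opposite orientations. Remove their middle parts by a band move in their plane, using a rectangle which spans the whole region of crossings. Take each such rectangle shorter than the preceding ones. Do this in both planes.

The remaining crossings lie in a smaller rectangle and form a coherent grid. Cutting it out leaves a flat link. The closure of the coherent grid is either flat or related by $\approx$ to a block. This proves the claim.

\emph{The general case.} Call the projection of a vertex a \emph{corner}. Each point of the plane lies in the projections of $O(1)$ edges. Choose $O(\sqrt m)$ lines $x=\mathrm{const}$ such that each open strip between them contains at most $\sqrt m$ corners. Thicken each line to a narrow strip containing no further corners. Lines $y=\mathrm{const}$ divide a narrow strip into $O(m)$ tangles with $O(1)$ edges each.

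A wide strip contains $O(\sqrt m)$ edges parallel to the $y$-axis. Thicken the lines $y=\mathrm{const}$ through its corners to narrow strips. Each of these is divided by lines $x=\mathrm{const}$ into $O(\sqrt m)$ tangles with $O(1)$ edges each. There remain $O(\sqrt m)$ rectangles without corners, containing $O(m)$ edges in total.

If both directions occur in such a rectangle, every edge of one direction crosses every edge of the other in projection. The two directions then lie in different planes, and the tangle is a grid. If only one direction occurs, the closure is flat.

Thus every final piece has $\rho$ linear in its size, and the total size is $O(m^{3/2})$. Apply \eqref{eq:many} to each of the three rounds of parallel cuts.
\end{proof}

\begin{lemma}[Layers]\label{lem:layers}
Let $\tau$ be the disjoint union of tangles $\tau'$ and $\tau''$ in $Q$. Suppose that $\tau'$ is above $\tau''$ wherever their projections meet. With $m=|\tau|+2$,
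\[
 \rho(\tau)\le\rho(\tau')+\rho(\tau'')+O(m^{3/2}\log m).
\]
\end{lemma}

\begin{proof}
In a standard closure, slide $\tau'$ upwards until the two tangles lie in disjoint boxes over $Q$. Cut both out by Lemma~\ref{lem:cut}, choosing the widths of the collars and bands generically. The remaining link consists of an upper plain system, a lower plain system, and the closing arcs.

Slide the horizontal edges of the upper system, with their prolongations, into one plane. Slide all other horizontal edges into a lower plane. Within each of the two groups the projections are disjoint simple arcs, so no collision occurs. Edges perpendicular to a side of $Q$ come from endpoints with distinct projections. Edges running along a side have distinct distances from it. The result is therefore a two-level link with $O(m)$ edges, and Lemma~\ref{lem:two-level} applies.
\end{proof}

\section{Reduction to blocks}\label{sec:reduction}

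We divide space into cells with curved boundaries, and count how often the link is cut. The curved surfaces only tell us which parts of the link can be translated apart. They are never part of a cobordism.

\subsection{Cells and bisections}

A \emph{cell} is a bounded set
\begin{equation}\label{eq:cell}
 c=\{a<x<b,\quad g_-(x)<y<g_+(x),\quad h_-(x,y)<z<h_+(x,y)\},
\end{equation}
where $g_-<g_+$ and $h_-<h_+$ are continuous semialgebraic functions. A \emph{bisection} divides $c$ into two cells $c_-,c_+$ by a plane $x=a'$, by a wall $y=g(x)$ with $g_-<g<g_+$, or by a floor $z=h(x,y)$ with $h_-<h<h_+$. The cell $c_+$ is on the side of the larger coordinate.

Fix a link $X$, and let $T(c)$ be the closure of the set $X\cap c$. For a finite family of cells and bisections, we say that $X$ is in \emph{general position} if the following hold.
\begin{enumerate}
\item $X$ crosses the cell boundaries transversally, at smooth points which are not vertices of $X$.
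\item $X$ misses the intersection of $\partial c$ with the closure of any surface bisecting $c$.
\item The endpoints of $T(c)$ have distinct $x$-coordinates, except that those on one of the planes $x=a$, $x=b$ have distinct $y$-coordinates instead.
\end{enumerate}
An arbitrarily small perturbation achieves this. The boundaries are semialgebraic surfaces, and the sets in (2) have dimension at most one. For two endpoints on different edges, move a vertex belonging to only one of these edges. The corresponding endpoint then ranges over an open piece of its surface. Two endpoints on the same edge satisfy (3) once that edge is not parallel to a coordinate plane.

We extend $T(c)$ to a tangle $\tau(c)$ in a large rectangle by attaching a \emph{leg} at each endpoint.
\begin{itemize}
\item On $x=a$ or $x=b$, the leg runs outwards, parallel to the $x$-axis.
\item On a wall $y=g_\pm(x)$, it runs outwards, parallel to the $y$-axis.
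\item On the ceiling $z=h_+$, it rises vertically above all of $T(c)$ and then runs in the positive $y$-direction.
\item On the floor $z=h_-$, it descends below all of $T(c)$ and then runs in the positive $y$-direction.
\end{itemize}
Only the last two kinds of legs pass over or under anything. Their heights and the size of the rectangle can be changed by slides. Put $\rho(c)=\rho(\tau(c))$ for any fixed choice.

\begin{lemma}[Bisection]\label{lem:bisection}
Let $X$ be in general position, let $c$ be bisected into $c_-,c_+$, and put $m=|T(c_-)|+|T(c_+)|+2$. Then
\[
 \rho(c)\le\rho(c_-)+\rho(c_+)+O(m^{3/2}\log m).
\]
\end{lemma}

\begin{proof}
Take a standard closure of $\tau(c)$ in a sufficiently large rectangle. In each case we translate $T(c_+)$, with the legs attached to it, far along the axis of the bisection. At every point where $X$ crosses the dividing surface we insert a connecting edge parallel to this axis.

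\emph{A plane $x=a'$.} The translation is a slide and preserves the order of the endpoints. A line $x=\mathrm{const}$ through the connecting edges divides the new tangle into $\tau(c_-)$ and a translate of $\tau(c_+)$. Apply \eqref{eq:line}.

\emph{A wall $y=g(x)$.} For fixed $x$, the moving part lies on the side $y\ge g(x)$. The only stationary pieces which enter this side are the ceiling and floor legs of $c_-$. They pass above or below $T(c_+)$, and their $x$-coordinates differ from those of its legs. On the planes $x=a$ and $x=b$, the endpoints of $T(c_+)$ have larger $y$-coordinates than those of $T(c_-)$, because $g$ has limits at $a$ and $b$. Hence the translation is again a slide preserving the order of the endpoints.

Cut along a line $y=\mathrm{const}$ through the connecting edges. One part is $\tau(c_-)$. The other is a translate of $\tau(c_+)$, together with a family of parallel segments above it and another below it. Each family has a flat closure. Apply \eqref{eq:line} and then Lemma~\ref{lem:layers} twice.

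\emph{A floor $z=h(x,y)$.} All ceiling legs of $c$ belong to $c_+$, and all floor legs belong to $c_-$. Thus the moving part is above the stationary part wherever their projections meet, and the translation is a slide. Afterwards there is a slab $z_1\le z\le z_2$ which meets the tangle only in the vertical connecting edges.

Let $y^*$ be slightly beyond the side of the rectangle in the positive $y$-direction, and let $\delta>0$ be small. By two slides, replace the part of each connecting edge in the slab with the path
\begin{multline*}
 (x,y,z_1)\to(x,y^*,z_1)\to(x,y^*,z_2)\\
 \to(x+\delta,y^*,z_2)\to(x+\delta,y,z_2)\to(x,y,z_2).
\end{multline*}
These paths are disjoint, since the connecting edges have distinct $x$-coordinates. The new link is a closure of the union of two tangles, one above the other. The lower one is $\tau(c_-)$. The upper one differs from $\tau(c_+)$ by a translation and a slide. Lemma~\ref{lem:layers} completes the proof.
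\end{proof}

\subsection{Polynomial partitioning}

We use two known results.

The first is Guth's theorem \cite{Guth}. There is an absolute constant $\kappa\ge1$ with the following property. For any $k$ lines in $\R^3$ and any integer $D\ge1$, there is a nonzero polynomial $f$ of degree at most $D$ such that each component of $\{f\ne0\}$ meets at most $\kappa k/D^2$ of the lines. We may take $f$ square-free. By the Milnor--Thom bound, we may also assume that there are at most $\kappa D^3$ components.

The second is Collins's cylindrical decomposition \cite[Sections~5.1 and~11.1]{BPR}. Given $s$ nonzero polynomials of degree at most $D$, it decomposes the $x$-axis, the $(x,y)$-plane and $\R^3$, each over the preceding one, into $(2sD)^{O(1)}$ pieces. The bounded open pieces in $\R^3$ are cells \eqref{eq:cell}, and none of the polynomials vanishes on them. Their boundaries lie in the zero set of one nonzero polynomial of degree $(2sD)^{O(1)}$. Adding polynomials refines all three decompositions. Consequently, each old cell is divided into the new cells by successive bisections: first by planes, then by walls, and then by floors.

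\begin{prop}\label{prop:reduction}
Every link $X$ with $n$ edges satisfies $\rho(X)=O_\eps(n^{3/2+\eps})$.
\end{prop}

\begin{proof}
\emph{Irregular edges.} After a small perturbation, the coordinates of the vertices are algebraically independent over $\mathbb Q$. Let $f$ be square-free of degree at most $D$, and put $E=\binom{D+3}3$. Call an edge $[p,q]$ \emph{regular} if $f$ is nonzero at $p,q$ and has only simple zeros on the edge. The components of $\{f\ne0\}$ met by a regular edge do not change under small perturbations.

At most $2E$ edges are irregular. Indeed, the field $F$ generated by the coefficients of $f$ has transcendence degree at most $E$. After omitting at most $E$ coordinates, the others are therefore algebraically independent over $F$. The product of $f(p)$, $f(q)$ and the discriminant of $s\mapsto f(p+s(q-p))$ is a nonzero polynomial in $p,q$ over $F$. Hence every edge with no omitted coordinate is regular.

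\emph{The tree.} Fix $D$ with $\theta=2\kappa/D^2<1/2$, and put $k_0=2ED^2$. We construct a rooted tree. Each node $v$ carries an open set $\Omega_v$ and a set $L_v$ of edges. At the root we take an open box containing $X$, and all the edges. A node is a leaf if $|L_v|\le k_0$.

Otherwise let $f_v$ be given by Guth's theorem for the lines of $L_v$. For each component $W$ of $\{f_v\ne0\}$, add a child $v'$ with $\Omega_{v'}=\Omega_v\cap W$. Let $L_{v'}$ consist of the edges of $L_v$ which meet $W$ or are irregular for $f_v$. Then
\[
 |L_{v'}|\le\kappa|L_v|/D^2+2E\le\theta|L_v|.
\]
The depth is at most $1+\log n/\log(1/\theta)$. The sum of $|L_v|^{3/2}$ over the nodes at depth $j$ is at most
\[
 (\kappa D^3)^j(\theta^jn)^{3/2}=(2^{3/2}\kappa^{5/2})^j\,n^{3/2}.
\]
The base of this power does not depend on $D$. Choosing $D$ large in terms of $\eps$, we obtain
\begin{equation}\label{eq:tree}
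 \sum_v|L_v|^{3/2}=O_\eps(n^{3/2+\eps/2}).
\end{equation}
The same bound holds for the number of nodes.

\emph{The cells.} For each node $v$, take the cylindrical decomposition for the six faces of the box and the polynomials of the strict ancestors of $v$. Call its open cells contained in $\Omega_v$ the \emph{cells of $v$}. The root has one cell. The cells of any other node refine those of its parent. More precisely, successive bisections divide the cells of $v$ into the cells of its children.

Only $O(\log n)$ polynomials occur on a branch. Thus there is a number $M=O_\eps((\log n)^{O(1)})$ which bounds the number of cells in each decomposition and the degree of a polynomial vanishing on their boundaries.

Now perturb $X$ once more, into general position for all these cells and bisections. If the perturbation is small, regular edges meet the same components as before. By induction on the depth, every edge meeting $\Omega_v$ then belongs to $L_v$. Hence $|T(c)|\le(M+1)|L_v|$ for every cell $c\subset\Omega_v$ used at the node $v$.

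\emph{The count.} For the root cell we have $\rho(c)=\rho(X)$. An interior node $v$ accounts for at most $M$ bisections. By Lemma~\ref{lem:bisection}, each contributes $O((M|L_v|)^{3/2}\log(Mn))$. A leaf has at most $M$ cells, and each has $\rho=O((Mk_0)^2)$ by \eqref{eq:quadratic}. Summing and using \eqref{eq:tree} proves the proposition. The two perturbations cost $O(n)$.
\end{proof}

\section{Spanning surfaces}\label{sec:surfaces}

\subsection{The half-space}

\begin{proof}[Proof of Theorem~\ref{th:half}]
Proposition~\ref{prop:reduction} gives a split union $U$ of blocks with
\[
 d(X,U)\le\Lambda,\qquad \Lambda=O_\eps(n^{3/2+\eps/2}).
\]
In particular, $|U|\le\Lambda$. Put $A=A(U)$. Lemma~\ref{lem:linking} and \eqref{eq:area} give
\[
 A=w(X)+O(\Lambda).
\]
Use the binary expansion of $|A|$ to form a split union $V$ of blocks $S_k^\pm$ with $A(V)=-A$. It has $O(\sqrt{|A|})=O(\Lambda)$ edges, and $d(\varnothing,V)=O(|A|)$ by \eqref{eq:quadratic}. Since $A(U\sqcup V)=0$, Lemmas~\ref{lem:split} and~\ref{lem:blocks} yield
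\begin{align*}
 d(X,\varnothing)&\le d(X,U)+d(U,U\sqcup V)+d(U\sqcup V,\varnothing)\\
 &=O(|w(X)|+\Lambda\log^2\Lambda).
\end{align*}
Lemma~\ref{lem:resolution} supplies the surface.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:slice}]
A triangulated surface of total genus $g$ has at least $2g$ triangles. If $w=w(K)$ is zero, the assertion therefore follows from Theorem~\ref{th:half}. Otherwise put $k=\lfloor\sqrt{|w|}\rfloor\le n$, and let $B$ be the block with sides $k,k+1$ and sign opposite to that of $w$.

This block is the closure of a braid with $2k+1$ strands and $k(k+1)$ crossings of one sign. Its permutation is a cyclic shift by $k$, so $B$ is a knot. A knot which is the closure of a positive braid with $s$ strands and $\ell$ crossings has slice genus $(\ell-s+1)/2$ \cite{KM,Rud}. Thus
\[
 2g_4(B)=k(k-1)=|w|+O(n).
\]

The link $K\sqcup B$ has $O(n)$ edges and writhe $O(n)$. By Theorem~\ref{th:half}, it bounds a surface of total genus $g=O_\eps(n^{3/2+\eps})$. If $K$ and $B$ lie on the same component, their slice genera differ by at most $g$. If they lie on different components, both slice genera are at most $g$. In either case the formula follows.
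\end{proof}

\subsection{Polygons in four-space}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $P\subset\R^4$ have $n$ edges. Its secant directions form a set of dimension at most two. We may therefore choose coordinates in which forgetting $t$ maps $P$ homeomorphically onto a polygon $K\subset\R^3$. Let its vertices be $v_0,\ldots,v_n=v_0$.

\emph{Balancing the writhe.} Choose a generic point $o\in\R^3$. For $0<j<n$, put
\[
 K_j'=(o,v_0,v_1,\ldots,v_j),\qquad K_j''=(o,v_j,v_{j+1},\ldots,v_n).
\]
These are polygons. They meet exactly in the path $\gamma_j=v_0\,o\,v_j$, which they traverse in opposite directions. Set also $K_0'=K_n''=\varnothing$ and $K_0''=K_n'=K$.

Fix a generic direction $e$ and put $\Delta_j=w_e(K_j')-w_e(K_j'')$. Passing from $j$ to $j+1$ changes a bounded number of edges, each involved in $O(n)$ crossings. Hence $\Delta_{j+1}-\Delta_j=O(n)$. Since $\Delta_n=-\Delta_0$, there is an index $0<j<n$ with $\Delta_j=O(n)$. Fix it, and write $K',K'',\gamma$ for the corresponding curves.

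\emph{Separating the arcs.} Choose $T$ such that $P$ lies in the slab $|t|<T$. Over the arc from $v_0$ to $v_j$, take the strips running from $P$ up to $t=T$, parallel to the $t$-axis. Over the other arc, take the strips running from $P$ down to $t=-T$. Add $\gamma\times[-T,T]$.

These strips lie over different edges of the embedded graph $K\cup\gamma$, so their union is an embedded surface. Over $v_0$ and $v_j$, the strip over $\gamma$ joins an upper strip above $P$ and a lower strip below $P$. The oriented boundary is
\[
 P-K'\times\{T\}-K''\times\{-T\}.
\]

Let $Z$ be a mirror image of $K'$ in a distant plane perpendicular to $e$, and let $-Z$ denote the same polygon with reversed orientation. Add the cylinder $Z\times[-T,T]$, oriented so that the total boundary becomes
\begin{equation}\label{eq:boundary}
 P-(K'\sqcup Z)\times\{T\}-(K''\sqcup-Z)\times\{-T\}.
\end{equation}
This middle surface has $O(n)$ triangles, and all its vertices lie on $P$ or in the hyperplanes $t=\pm T$.

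\emph{Closing the ends.} Reflection changes the sign of the writhe, while reversal of orientation preserves it. Therefore
\[
 w_e(K'\sqcup Z)=0,\qquad w_e(K''\sqcup-Z)=-\Delta_j=O(n).
\]
Both links have $O(n)$ edges. By Theorem~\ref{th:half}, they bound surfaces in $\{t\ge T\}$ and $\{t\le-T\}$, respectively, with $O_\eps(n^{3/2+\eps})$ triangles. Attach these surfaces along \eqref{eq:boundary}.

The union is embedded and oriented, with boundary $P$. It is a product near both hyperplanes, and hence locally flat there. At a vertex of $P$ the link is an arc in $S^3$, which is always unknotted. The component containing $P$ is the required spanning surface.
\end{proof}

Three questions remain. Is $t_4(n)$ superlinear? Is the exponent $3/2$ best possible in Theorem~\ref{th:half} and Corollary~\ref{cor:slice}? Can the surface in Theorem~\ref{th:main} be taken to be a disc? A smaller exponent in Theorem~\ref{th:half} would give the same improvement in Theorem~\ref{th:main}.

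\end{document}
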